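\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm, times, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\tn}{\otimes}
\newcommand{\SL}{\mathrm{SupLat}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cv}{\mathrm{coev}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bb}{\tilde{\mathcal{B}}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Pl}[1]{\mathcal{P}(#1)}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\bs}[2]{\langle #1,#2\rangle}

\allowdisplaybreaks
\begin{document}

\title{A Short Proof that Skew Braces are Remnants of Co-quasitriangular Hopf Algebras in $\SL$}
\author{Claude}
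\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghobadi attached a group, called the remnant, to every Hopf algebra in the category $\SL$ of complete lattices. He showed that the remnants of co-quasitriangular Hopf algebras are exactly the skew braces, that the second product comes from transmutation, and that the FRT Hopf algebra of a Yang-Baxter solution has the universal skew brace as its remnant. We give a simpler proof of all these statements. In particular, we realise an arbitrary skew brace $(G,\cdot,\star)$ without Tannaka-Krein reconstruction, by explicit formulas on the power set of $\Aut(G,\star)\times G$. The realising Hopf algebra can therefore be chosen free as a lattice, and finite when $G$ is finite.
\end{abstract}

\begin{footnotesize}2020 \textit{Mathematics Subject Classification}: 16T25, 18M15, 16T05
\end{footnotesize}

\section{Introduction}\label{SInt}
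Linear solutions of the Yang-Baxter equation (YBE) are governed by co-quasitriangular Hopf algebras. Set-theoretical solutions are governed by groups with a braiding operator \cite{LYZ} or, equivalently, by skew braces \cite{GV}. In \cite{Gh}, Ghobadi derived the second theory from the first, by replacing vector spaces with complete lattices and join-preserving maps. His result is the following; the terms are recalled in the body of the article.

\begin{thm}[Ghobadi]\label{TMain} Let $\Hh$ be a Hopf algebra in $\SL$.
\begin{enumerate}[(I)]
\item The lattice $\Hh/\epsilon^{-1}(0)$ is a quotient Hopf algebra of $\Hh$, and is the group algebra $\Pl{R(\Hh)}$ of a group $R(\Hh)$, the \emph{remnant} of $\Hh$.
\item A co-quasitriangular structure on $\Hh$ induces a braiding operator on $R(\Hh)$.
\item The transmuted product of $\Hh$ then projects to the second product $\star$ of the resulting skew brace.
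\item Every group with a braiding operator is the remnant of a co-quasitriangular Hopf algebra in $\SL$.
\item For a non-degenerate YBE solution $(X,r)$, the remnant of the FRT Hopf algebra $H_\omega$ is the universal group $G(X,r)$, with its braiding operator.
\end{enumerate}
\end{thm}

Most of the length of the proof in \cite{Gh} has two sources:
\begin{enumerate}[(A)]
\item Each operation and each axiom is carried to the quotient by its own computation, and the quotient is then identified through a chain of five claims.
\item Part (V) is obtained from a description of the whole lattice $H_\omega$, which involves the four braidings between $X$ and its dual. Part (IV) depends on this description and on a second reconstruction, over a larger braided category.
\end{enumerate}

For (A), we observe once that every morphism between tensor powers of $\Hh$ which respects the counit descends to the quotient, together with every identity between such morphisms, Lemma \ref{LDesc}. The remnant is then the group of units of the quotient, Lemma \ref{LGrp}, and parts (II) and (III) follow from identities which hold in $\Hh$ itself.

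For (B), we prove (IV) independently of (V), with no coends, duals or presentations. We write down a Hopf algebra on the power set of $\Aut(G,\star)\times G$ and check its axioms on singletons, Theorem \ref{TConv}. This gives more than (IV) asks for: the Hopf algebra already lives in the category $\Rel$ of sets and relations, and is finite when $G$ is. For (V), we discard the kernel of the counit \emph{before} examining the relations of the coend. Each relation then just identifies two words, Lemma \ref{LCoend}, so $H_\omega$ never has to be computed. The proofs of (I)--(IV) use only the elementary properties of antipodes. As in \cite{Gh}, the classical reconstruction theorem and the braiding operator of $G(X,r)$ are quoted; they serve only to define the two objects which (V) compares.

Several ingredients come from earlier work. From \cite{Gh} we keep the model $h\mapsto h\vee D$ of the quotient, and the use of the antipode to show that its unit is an atom and to produce inverses. Transmutation is expressed through an action of $\Hh$ on itself, as Ferri and Sciandra do over a field \cite{FS}. The Hopf algebra of Theorem \ref{TConv} is a bicrossproduct \cite{Tak1,Maj}, attached to the embedding of a skew brace as a regular subgroup of its holomorph \cite{GV}. Its co-quasitriangular structure is built from a pair of group homomorphisms, following the pattern found for finite groups by Lu, Yan and Zhu \cite{LYZ1,LYZ2}; Hopf algebras of this kind appear as examples in \cite[Section 4.1]{Gh}. The closest precedent is the fact that a braiding operator on $G$ gives such a pair for the matched pair $(G,G\bowtie G)$; see \cite[Theorem 3.4]{And}, which builds on Takeuchi's survey \cite{Tak2}. We use such a pair to prove (IV), and take it in $\Aut(G,\star)$, where the axioms are short enough to verify directly for groups of any cardinality.

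\section{Preliminaries}\label{SPre}

\textbf{Notation.} The least element of a lattice is $0$, and $\two=\{0,1\}$. For a statement $P$, the element $[P]\in\two$ is $1$ exactly when $P$ holds; a comma inside the bracket means ``and''. Elements of $\two$ act on lattices as scalars. We identify $x\in X$ with $\{x\}\in\Pl{X}$. Antipodes are bijective.

\subsection{The Category $\SL$}\label{SSL}
We refer to \cite[Chapter I]{JT} for the category $\SL$ of complete lattices and join-preserving maps. Its objects can be presented by generators and relations, and the free object on a set $X$ is the power set $\Pl{X}$. It is symmetric monoidal with unit $\two$. Morphisms out of $L\tn M$ correspond to \emph{bimorphisms}, the maps on $L\times M$ which preserve joins in each variable. Every element of $L\tn M$ is a join of pure tensors, and $\Pl{X}\tn\Pl{Y}=\Pl{X\times Y}$.

For a Hopf algebra $(\Hh,m,1,\Delta,\epsilon,S)$ in $\SL$ we write $\Delta(a)=a_1\tn a_2$, with an implicit join. As in any symmetric monoidal category, $S$ reverses the product and the coproduct, $S(1)=1$ and $\epsilon S=\epsilon$. The \emph{group algebra} of a group $G$ is $\Pl{G}$, with the product of $G$ and with $\Delta(g)=g\tn g$, $\epsilon(g)=1$, $S(g)=g^{-1}$.

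\subsection{Braiding Operators and Skew Braces}\label{SSkw}
A \emph{YBE solution} is a bijection $r(x,y)=(\sigma_x(y),\gamma_y(x))$ of $X\times X$ which satisfies the braid relation. It is \emph{non-degenerate} if all $\sigma_x$ and $\gamma_y$ are bijective. A \emph{braiding operator} on a group $(G,m,e)$ is a map $r:G\times G\to G\times G$, written in the same way, such that
\begin{equation}\label{EBrd}
\begin{gathered}
mr=m,\qquad r(e,a)=(a,e),\qquad r(a,e)=(e,a),\\
r(m\times\id)=(\id\times m)(r\times\id)(\id\times r),\\
r(\id\times m)=(m\times\id)(\id\times r)(r\times\id).
\end{gathered}
\end{equation}
Braiding operators are non-degenerate YBE solutions \cite{LYZ}. The \emph{universal group} of a non-degenerate solution is $G(X,r)=\langle X\mid xy=\sigma_x(y)\gamma_y(x)\rangle$. It has a unique braiding operator for which the map $X\to G(X,r)$ intertwines the two solutions, \cite[Theorem 9]{LYZ}, \cite[Theorem 3.9]{GV}.

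The passage from braiding operators to skew braces is due to \cite{LYZ}. We include the proof.

\begin{lemma}\label{LSkw} Let $r$ be a braiding operator on $G$. Then $a\star b:=a\,\sigma_{a^{-1}}(b)$ is a group structure with unit $e$ and inverses $a^\star=\sigma_a(a^{-1})$, and $\sigma:G\to\Aut(G,\star)$ is a homomorphism.
\end{lemma}
\begin{proof} The first components of \eqref{EBrd} give $\sigma_e=\id$, $\sigma_a(e)=e$, $\sigma_{ab}=\sigma_a\sigma_b$ and $\sigma_a(bc)=b'\sigma_{a'}(c)$, where $(b',a')=r(a,b)$. Thus $ab=a\star\sigma_a(b)$ and, since $b'a'=ab$,
\[\sigma_a(b\star\sigma_b(c))=b'\sigma_{a'}(c)=b'\star\sigma_{b'a'}(c)=\sigma_a(b)\star\sigma_a(\sigma_b(c)).\]
So $\sigma_a$ respects $\star$. The equation $(ab)c=a(bc)$ now says that $\star$ is associative on the triple $(a,\sigma_a(b),\sigma_{ab}(c))$, which is arbitrary. Finally, $e$ is a unit and $a\star\sigma_a(a^{-1})=e$.
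\end{proof}
In particular $a(b\star c)=(ab)\star a^\star\star(ac)$, which is the axiom of a \emph{skew brace}.

\subsection{The FRT Hopf Algebra}\label{SDefFRT}
This subsection is used only in Section \ref{SFRT}. Let $\Cc$ be a small rigid braided monoidal category with braiding $\psi$, and let $\omega:\Cc\to\Rel$ be a strong monoidal functor; we treat both as strict. We write $u\xrightarrow{f}v$ if $\omega(f)$ relates $u$ to $v$. By definition, the coend $H_\omega=\int^{a}\Pl{\omega(a)}\tn\Pl{\omega(a)}^\vee$ is the lattice with generators $t^a_{uv}$, for $a\in\Cc$ and $u,v\in\omega(a)$, and relations
\begin{equation}\label{ECoend}
\bigvee\{t^b_{zv}\mid u\xrightarrow{f}z\}=\bigvee\{t^a_{uz}\mid z\xrightarrow{f}v\}
\end{equation}
for all $f:a\to b$, $u\in\omega(a)$ and $v\in\omega(b)$. Majid's reconstruction theorem \cite{Maj1}, \cite[Chapter 9]{Maj} states that $H_\omega$ is a co-quasitriangular Hopf algebra, with
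\begin{equation}\label{EFRT}
\begin{gathered}
t^a_{uu'}t^b_{vv'}=t^{a\tn b}_{(u,v)(u',v')},\qquad \Delta(t^a_{uv})=\bigvee\nolimits_z t^a_{uz}\tn t^a_{zv},\qquad\epsilon(t^a_{uv})=[u=v],\\
\Rr(t^a_{uu'},t^b_{vv'})=[\,\omega(\psi_{a,b})(u,v)=(v',u')\,].
\end{gathered}
\end{equation}

The rigid extension $\Bb$ of the braid category \cite[Section 6]{Shi} is a rigid braided category whose objects are the words in $\mathbf{x},\mathbf{y}$. Its morphisms are generated by $\ev:\mathbf{x}\tn\mathbf{y}\to\mathbf{1}$, $\cv:\mathbf{1}\to\mathbf{y}\tn\mathbf{x}$, the braidings between letters and their inverses. Let $(X,r)$ be a YBE solution, regard $X$ as its own dual in $\Rel$ via the diagonal, and put $r^\flat=(\id\times\id\times\ev)(\id\times r\times\id)(\cv\times\id\times\id)$. By the same source, if $r^\flat$ and $(r^{-1})^\flat$ are invertible, there is a monoidal functor $\omega:\Bb\to\Rel$ which sends both letters to $X$, preserves $\ev$ and $\cv$, and sends $\psi_{\mathbf{x},\mathbf{x}}$ to $r$. The other three braidings go to $(r^{-1})^\flat$, $(r^\flat)^{-1}$ and the dual of $r$. We need only know that they are built from $r$, $\ev$ and $\cv$ by products, composites and inverses.

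The hypothesis holds for every non-degenerate solution. Indeed, $r^\flat$ relates $(y,\gamma_y(x))$ to $(x,\sigma_x(y))$, and each of these pairs depends bijectively on $(x,y)$. The relation $(r^{-1})^\flat$ is the same with both pairs flipped. The resulting $H_\omega$ is the \emph{FRT Hopf algebra} of $(X,r)$.

\section{The Remnant of a Hopf Algebra in $\SL$}\label{SRem}
In this section, we prove part (I) of Theorem \ref{TMain}.

Let $\Hh$ be a Hopf algebra and $D=\bigvee\epsilon^{-1}(0)$, so that $\epsilon(h)=0$ if and only if $h\le D$. The quotient $\Hh/\epsilon^{-1}(0)$ is obtained by imposing $D=0$. Concretely, it is $\Qq=\{h\mid h\ge D\}$, with projection $\pi(h)=h\vee D$. Call a morphism $f:\Hh^{\tn n}\to\Hh^{\tn p}$, where $n,p\geq0$, \emph{counital} if $\epsilon^{\tn p}f=\epsilon^{\tn n}$.

\begin{lemma}\label{LDesc} For every counital $f$ there is a unique morphism $\ov{f}:\Qq^{\tn n}\to\Qq^{\tn p}$ with $\ov{f}\pi^{\tn n}=\pi^{\tn p}f$. The assignment $f\mapsto\ov{f}$ preserves composites, tensor products and permutations of factors.
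\end{lemma}
\begin{proof} Put $\varphi(h_1,\dots,h_n)=\pi^{\tn p}f(h_1\tn\dots\tn h_n)$. If some $h_i=D$, then $f(h_1\tn\dots\tn h_n)$ has counit $0$. It is then a join of pure tensors which each have a factor below $D$, so $\varphi(h_1,\dots,h_n)=0$. Hence $\varphi$ is unchanged when $h_i$ is replaced by $h_i\vee D$, and its restriction to $\Qq^n$ preserves all joins in each variable, including the empty join $D$. This restriction defines $\ov{f}$. Uniqueness holds because $\pi^{\tn n}$ is surjective, and it implies the last statement.
\end{proof}

The five structure maps of $\Hh$ are counital. So $\Qq$ is a Hopf algebra and $\pi$ is a morphism of Hopf algebras. Every non-zero element of $\Qq$ has counit $1$, and the next lemma completes the proof of (I), with $R(\Hh)$ the group of units of $\Qq$.

\begin{lemma}\label{LGrp} Let $\Qq$ be a Hopf algebra with $\epsilon(q)=1$ for all $q\neq0$, and let $G$ be its group of units. Then $A\mapsto\bigvee A$ is an isomorphism of Hopf algebras $\Pl{G}\to\Qq$.
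\end{lemma}
\begin{proof} For $q\ne0$, write $\Delta(q)=\bigvee_i a_i\tn b_i$ with all $a_i,b_i\neq0$. The counit and antipode axioms read
\[\bigvee a_i=q=\bigvee b_i,\qquad \bigvee a_iS(b_i)=1=\bigvee S(a_i)b_i.\]
If $q\le1$, then $S(b_i)\le1$ and so $1\le\bigvee a_i=q$. Thus $1$ is an atom. So is every unit, because multiplication by a unit is a lattice automorphism. For $q\in G$ this forces $a_i=b_i=q$, whence $\Delta(q)=q\tn q$ and $S(q)=q^{-1}$. Our map is therefore a morphism of Hopf algebras.

For any $q\neq 0$, the elements $a_iS(b_i)$ and $S(a_i)b_i$ have counit $1$ and lie below the atom $1$, so they equal $1$. Applying $S$ to the second gives $S(b_i)S^2(a_i)=1$. Hence $S(b_i)$ is a unit with inverse $a_i$, and $q=\bigvee a_i$ is a join of units. This proves surjectivity.

For $A\subseteq G$, let $\beta(x,y)=0$ if $x=0$, or $y=0$, or $x=y\in A$, and let $\beta(x,y)=1$ otherwise. The zero set of $\beta(x,-)$ is $\Qq$, or $\{0\}$, or $\{0,x\}$ with $x$ an atom. Each is a principal down-set and $\beta$ is symmetric, so $\beta$ is a bimorphism. The morphism $\beta\Delta:\Qq\to\two$ vanishes at $g\in G$ exactly when $g\in A$. It therefore vanishes at $\bigvee A$, and every unit $g\le\bigvee A$ lies in $A$. This proves injectivity.
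\end{proof}

\section{Co-quasitriangular Structures and Skew Braces}\label{SCQ}
In this section, we prove parts (II), (III) and (IV).

With the conventions of \cite{Gh}, a \emph{co-quasitriangular structure} is a convolution-invertible morphism $\Rr:\Hh\tn\Hh\to\two$ such that
\begin{align}
\Rr(ab,c)&=\Rr(b,c_1)\Rr(a,c_2),\label{EQ1}\\
\Rr(a,bc)&=\Rr(a_1,b)\Rr(a_2,c),\label{EQ2}\\
\Rr(a_1,b_1)\,b_2a_2&=a_1b_1\,\Rr(a_2,b_2).\label{EQ3}
\end{align}
The forms $\Rr(1,-)$ and $\Rr(-,1)$ are invertible idempotents for convolution, so they equal $\epsilon$, as do their inverses $\Rr^{-1}(1,-)$ and $\Rr^{-1}(-,1)$. Conversely, \eqref{EQ2} and $\Rr(-,1)=\epsilon$ imply, by the antipode axiom, that $\Rr$ is invertible with
\begin{equation}\label{EInv}
\Rr^{-1}(a,b)=\Rr(a,S(b)).
\end{equation}
The braiding of $\Hh$, and the product and antipode of Majid's \emph{transmutation} of $\Hh$ \cite[Chapter 9]{Maj}, are
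\begin{align*}
\Gamma(a\tn b)&=\Rr(a_1,b_1)\;b_2\tn a_2\;\Rr^{-1}(a_3,b_3),\\
a\star b&=\Rr\big(S(a_2),b_1S(b_3)\big)\,a_1b_2,\\
S^\star(a)&=\Rr\big(a_1,S(a_4)S^2(a_2)\big)\,S(a_3).
\end{align*}

\begin{thm}\label{TBrd} The morphisms $\Gamma$, $\star$ and $S^\star$ descend to $\Qq=\Pl{R(\Hh)}$. On $R(\Hh)$, the first restricts to a braiding operator $r_\Hh$, and the other two restrict to the product $\star$ and the inverse attached to $r_\Hh$ by Lemma \ref{LSkw}.
\end{thm}
\begin{proof} The morphism $\Gamma$ is conjugation by $\Rr$, in the sense of convolution, followed by the flip. It is therefore counital and invertible. It also satisfies \eqref{EBrd}, with $\tn$ in place of $\times$. Indeed, \eqref{EQ3} gives $m\Gamma=m$, and the unit conditions follow from $\Rr^{\pm1}(1,-)=\Rr^{\pm1}(-,1)=\epsilon$. Equations \eqref{EQ1}, \eqref{EQ2} and their convolution inverses give
\begin{align*}
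\Gamma(ab\tn c)&=\Rr(b_1,c_1)\Rr(a_1,c_2)\;c_3\tn a_2b_2\;\Rr^{-1}(a_3,c_4)\Rr^{-1}(b_3,c_5),\\
\Gamma(a\tn bc)&=\Rr(a_1,b_1)\Rr(a_2,c_1)\;b_2c_2\tn a_3\;\Rr^{-1}(a_4,c_3)\Rr^{-1}(a_5,b_3),
\end{align*}
which are the last two identities of \eqref{EBrd} written out. By Lemma \ref{LDesc}, $\ov{\Gamma}$ is an automorphism of the lattice $\Pl{R(\Hh)\times R(\Hh)}$ satisfying \eqref{EBrd}. An automorphism permutes the singletons, and this permutation is $r_\Hh$.

Put $a\triangleright b=(\id\tn\epsilon)\Gamma(a\tn b)$. This operation descends to $g\triangleright h=\sigma_g(h)$ on $R(\Hh)$. By \eqref{EInv} and \eqref{EQ2}, $a\triangleright b=\Rr(a,b_1S(b_3))\,b_2$, so
\[a\star b=a_1\big(S(a_2)\triangleright b\big),\qquad S^\star(a)=a_1\triangleright S(a_2).\]
Both are built from counital morphisms. By Lemma \ref{LDesc}, they descend to $g\,\sigma_{g^{-1}}(h)$ and $\sigma_g(g^{-1})$.
\end{proof}

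The next lemma identifies $r_\Hh$ in both (IV) and (V).

\begin{lemma}\label{LMat} Let $r:X\times X\to X\times X$ be a map and let $t_{xy}\in\Hh$, for $x,y\in X$, satisfy
\[\Delta(t_{xy})=\bigvee\nolimits_z t_{xz}\tn t_{zy},\quad \epsilon(t_{xy})=[x=y],\quad \Rr(t_{xx'},t_{yy'})=[\,r(x,y)=(y',x')\,].\]
Then $g_x:=\pi(t_{xx})$ lies in $R(\Hh)$, and $r_\Hh(g_x,g_y)=(g_{y'},g_{x'})$ whenever $r(x,y)=(y',x')$.
\end{lemma}
\begin{proof} We have $\pi(t_{xy})=0$ exactly when $x\neq y$. So $g_x\neq0$ and $\Delta(g_x)=g_x\tn g_x$, which makes $g_x$ a singleton of $\Pl{R(\Hh)}$. Dropping the factor $\Rr^{-1}$ from $\Gamma$ gives $\Gamma(t_{xx}\tn t_{yy})\le\bigvee_{u,v}t_{y'v}\tn t_{x'u}$. Hence $\ov{\Gamma}(g_x\tn g_y)\le g_{y'}\tn g_{x'}$, and both sides are singletons.
\end{proof}

\subsection{A Free Hopf Algebra for Every Skew Brace}\label{SConv}
Let $r$ be a braiding operator on a group $G$, and put $K=\Aut(G,\star)$. Define $\tau_a\in K$ by $\tau_a(x)=a\star\sigma_a(x)\star a^\star$, so that
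\begin{equation}\label{ETwo}
ax=a\star\sigma_a(x)=\tau_a(x)\star a.
\end{equation}
The composite $\tau_a\tau_b$ is $\sigma_{ab}$ followed by $\star$-conjugation by $a\star\sigma_a(b)=ab$. So $\tau:G\to K$ is a homomorphism, like $\sigma$.

For $k\in K$ and $a\in G$, define a map $k|_a:G\to G$ by $k(ax)=k(a)\,k|_a(x)$. Expanding both sides of this equation by either half of \eqref{ETwo}, and cancelling $k(a)$, gives
\begin{equation}\label{EKey}
k\sigma_a=\sigma_{k(a)}\,k|_a,\qquad k\tau_a=\tau_{k(a)}\,k|_a.
\end{equation}
In particular $k|_a\in K$. Directly from the definition,
\begin{equation}\label{ERes}
k|_e=k,\qquad k|_{ab}=(k|_a)|_b,\qquad\id|_a=\id,\qquad (qp)|_a=q|_{p(a)}\,p|_a.
\end{equation}
Finally, if $r(a,b)=(b',a')$, so that $b'=\sigma_a(b)$, then
\begin{equation}\label{Er}
a'=\tau_{b'}^{-1}(a),\qquad \sigma_a|_b=\sigma_{a'},\qquad(\tau_{b'}^{-1})|_a=\tau_b^{-1}.
\end{equation}
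The first equation follows from $\tau_{b'}(a')\star b'=b'a'=ab=a\star b'$. By \eqref{EKey}, the left sides of the other two are $\sigma_{b'}^{-1}\sigma_a\sigma_b$ and $\tau_{a'}^{-1}\tau_{b'}^{-1}\tau_a$, and $b'a'=ab$ reduces these to the right sides.

\begin{thm}\label{TConv} Write $\bs{k}{a}$ for the elements of $K\times G$. The lattice $\Hh=\Pl{K\times G}$ is a co-quasitriangular Hopf algebra with
\begin{gather*}
\bs{k}{a}\bs{l}{b}=[\,l=k|_a\,]\,\bs{k}{ab},\qquad 1=\bigvee_{k}\bs{k}{e},\\
\Delta\bs{k}{a}=\bigvee_{qp=k}\bs{p}{a}\tn\bs{q}{p(a)},\qquad\epsilon\bs{k}{a}=[k=\id],\\
S\bs{k}{a}=\bs{(k|_a)^{-1}}{k(a)^{-1}},\qquad
\Rr(\bs{k}{a},\bs{l}{b})=[\,l=\sigma_a,\ k=\tau_{l(b)}^{-1}\,].
\end{gather*}
Its remnant is $G$, with the braiding operator $r$.
\end{thm}
\begin{proof} Let $u=\bs{k}{a}$, $v=\bs{l}{b}$, $w=\bs{n}{c}$ and $(b',a')=r(a,b)$.

\emph{Hopf algebra axioms.} The product is associative and unital because $k\mapsto k|_a$ is a right action of $G$ on $K$. The coproduct is coassociative and counital because $K$ acts on $G$. Since $G$ fixes $\id$ and $K$ fixes $e$, the counit is an algebra map and $\Delta(1)=1\tn1$. In $\Delta(u)\Delta(v)$, the term indexed by $k=qp$ and $l=q'p'$ is non-zero exactly when $p'=p|_a$ and $q'=q|_{p(a)}$, and it then equals $\bs{p}{ab}\tn\bs{q}{p(ab)}$. By \eqref{ERes}, these $q',p'$ factorise $l$ if and only if $l=k|_a$. Thus $\Delta(u)\Delta(v)=\Delta(uv)$.

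Equation \eqref{ERes} also gives $(p|_a)^{-1}=(p^{-1})|_{p(a)}$, from which $S^2=\id$ and
\begin{align*}
\bs{p}{a}\cdot S\bs{q}{p(a)}&=[qp=\id]\,\bs{p}{e},\\
S\bs{p}{a}\cdot\bs{q}{p(a)}&=[qp=\id]\,\bs{(p|_a)^{-1}}{e}.
\end{align*}
In both lines, the join over $qp=k$ is $\epsilon(u)1$.

\emph{Axiom \eqref{EQ1}.} The two sides are
\begin{align*}
\Rr(uv,w)&=[\,n=\sigma_{ab},\ k=\tau_{n(c)}^{-1},\ l=k|_a\,],\\
\Rr(v,w_1)\Rr(u,w_2)&=[\,n=\sigma_a\sigma_b,\ k=\tau_{n(c)}^{-1},\ l=\tau_{\sigma_b(c)}^{-1}\,].
\end{align*}
They agree by the last equation of \eqref{Er}, applied to the pair $(a,\sigma_b(c))$.

\emph{Axiom \eqref{EQ2}.} Since $\tau_{b'}^{-1}(a)=a'$, the two sides are
\begin{align*}
\Rr(u,vw)&=[\,l=\sigma_a,\ n=l|_b,\ k=\tau_{l(bc)}^{-1}\,],\\
\Rr(u_1,v)\Rr(u_2,w)&=[\,l=\sigma_a,\ n=\sigma_{a'},\ k=\tau_{n(c)}^{-1}\tau_{l(b)}^{-1}\,].
\end{align*}
They agree because $\sigma_a|_b=\sigma_{a'}$ and $l(bc)=l(b)\,l|_b(c)$. Moreover $\Rr(u,1)=[k=\id]=\epsilon(u)$, so $\Rr$ is invertible, with inverse \eqref{EInv}.

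\emph{Axiom \eqref{EQ3}.} Put $s=l\sigma_a^{-1}$ and $z=\tau_{l(b)}k$. On each side, $\Rr$ selects one term:
\begin{align*}
\Rr(u_1,v_1)\,v_2u_2&=\bs{s}{b'}\bs{k\tau_{b'}}{a'}=[s=z]\,\bs{s}{ab},\\
u_1v_1\,\Rr(u_2,v_2)&=\bs{z}{a}\bs{\sigma_{z(a)}^{-1}l}{b}=[s=z]\,\bs{z}{ab}.
\end{align*}
Here the products are evaluated by \eqref{EKey}, which gives $s|_{b'}=\tau_{l(b)}^{-1}s\tau_{b'}$ and $z|_a=\sigma_{z(a)}^{-1}z\sigma_a$. The two sides are equal.

\emph{The remnant.} The projection $\pi$ discards the $\bs{k}{a}$ with $k\neq\id$, so $a\mapsto\pi\bs{\id}{a}$ is a group isomorphism $G\to R(\Hh)$. The elements $t_{xy}=\bigvee\{\bs{k}{x}\mid k(x)=y\}$, for $x,y\in G$, satisfy the hypotheses of Lemma \ref{LMat}: the first two by definition, and the third by the first equation of \eqref{Er}. As $\pi(t_{xx})=\pi\bs{\id}{x}$, the isomorphism carries $r$ to $r_\Hh$.
\end{proof}

\section{The Remnant of the FRT Hopf Algebra}\label{SFRT}
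In this section, we prove part (V). For any $\omega:\Cc\to\Rel$ as in Section \ref{SDefFRT}, the set $W=\bigsqcup_{a}\omega(a)$ is a monoid, since $\omega(a)\times\omega(b)=\omega(a\tn b)$. Let $\sim$ be the equivalence relation on $W$ generated by all the relations $\omega(f)$.

\begin{lemma}\label{LCoend} The map $u\mapsto\pi(t_{uu})$ induces an isomorphism of monoids from $W/{\sim}$ to $R(H_\omega)$.
\end{lemma}
\begin{proof} Every element of $H_\omega$ is a join of generators, so $D$ is the join of the $t^a_{uv}$ with $u\ne v$. We thus present $\Qq$ by setting these generators to $0$. Relation \eqref{ECoend} then reads $t^b_{vv}=t^a_{uu}$ if $u\xrightarrow{f}v$, and $0=0$ otherwise. Hence $\Qq$ is the free lattice on $W/{\sim}$, and its set of atoms $R(H_\omega)$ is $W/{\sim}$. The products agree by \eqref{EFRT}.
\end{proof}

\begin{thm}\label{TFRT} If $H_\omega$ is the FRT Hopf algebra of a non-degenerate YBE solution $(X,r)$, then $R(H_\omega)\cong G(X,r)$ as groups with braiding operators.
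\end{thm}
\begin{proof} Here $W$ is the free monoid on $\omega(\mathbf{x})\sqcup\omega(\mathbf{y})$, which we write as $X\sqcup X^{-1}$. Every word has a value in $G(X,r)$. The relations $r$, $\ev$ and $\cv$ only link words of equal value, and this property passes to products, composites and inverses, hence to every $\omega(f)$. Evaluation is therefore a homomorphism $W/{\sim}\to G(X,r)$. The same three relations give
\[xy\sim\sigma_x(y)\gamma_y(x),\qquad xx^{-1}\sim1,\qquad x^{-1}x\sim1.\]
These present $G(X,r)$ as a monoid, so evaluation is an isomorphism. By Lemma \ref{LCoend}, $G(X,r)\cong R(H_\omega)$ via $x\mapsto\pi(t^{\mathbf{x}}_{xx})$. By \eqref{EFRT} and Lemma \ref{LMat}, this map on $X$ intertwines $r$ with the braiding operator of the remnant. That property characterises the braiding operator of $G(X,r)$.
\end{proof}

This completes the proof of Theorem \ref{TMain}.

\begin{rmk} Lemma \ref{LCoend} also gives the remnant of the coend used for (IV) in \cite[Section 5.2]{Gh}. There $X=G$, and $\Bb$ is enlarged by two generators, which $\omega$ sends to the product and the unit of $G$. All generators preserve the value of a word in $G$, so evaluation is a homomorphism $W/{\sim}\to G$. One-letter words define a section of it. The new product generator makes this section a homomorphism, and it is surjective because the letters generate the group $W/{\sim}$. So the remnant is $G$, and its braiding operator is $r$ by Lemma \ref{LMat}.
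\end{rmk}

\end{document}
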